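# Which classes of structures are classified by comonads?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky, Jakl and Paine proved that a class of finite structures is classified by a comonad if it is closed under isomorphisms, finite disjoint unions and summands. We give the exact answer: the first two conditions are necessary and sufficient. We also solve the corresponding problem in every locally small category with coproducts, and characterise the relations classified by comonads of finite rank. For minor-closed classes we settle two stronger forms of the problem. Every proper minor-closed class closed under disjoint unions can be classified together with its infinite members. It can be classified by a comonad on *finite* graphs if and only if it has bounded tree-depth.

## 1. Introduction

Let $\mathbf S$ be either the category $\mathbf{Graph}$ of loopless undirected graphs or the category $\mathcal R(\sigma)$ of structures over a finite relational signature with positive arities. Morphisms are homomorphisms. Objects may be empty or infinite, and all classes are closed under isomorphism. A class of finite structures is *additive* if it contains the empty structure and is closed under disjoint union $+$.

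For a comonad $(C,\varepsilon,\delta)$, let $\operatorname{Car}(C)$ be the class of objects admitting an Eilenberg–Moore coalgebra, and let $FA$ be the cofree coalgebra on $A$.

- $C$ *classifies the class* $\Delta$ if $\Delta$ consists of the finite members of $\operatorname{Car}(C)$.
- $C$ *classifies the relation* $\asymp$ if $A\asymp B\iff FA\cong FB$ for all finite $A,B$.

We write $A\equiv_\Gamma B$ if $|\operatorname{Hom}(G,A)|=|\operatorname{Hom}(G,B)|$ for all $G\in\Gamma$.

### Previous results

Abramsky, Jakl and Paine [AJP] asked which classes are classified by comonads. They call an additive class *component-based* if it is closed under summands. Their main result gives, for each component-based $\Delta$, a comonad of finite rank that classifies $\Delta$ and $\equiv_\Delta$. They note by an example that closure under summands is not necessary, but give no characterisation. Their abstract theorem requires every object to be a coproduct of connected objects. They also point out that their comonads, unlike game comonads, fail to classify infinite structures [AJP, Example 5.5].

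To my knowledge this is still the best general existence theorem. It is quoted in this form in the recent work [DM+], which axiomatises the relations $\equiv_\Delta$ for component-based $\Delta$.

In the other direction, Reggio [Re], extending Dawar, Jakl and Reggio [DJR], proved that a finite-rank comonad classifying $\Delta$ also classifies $\equiv_\Delta$ (see [AJP, Theorem 6.1]). Lichter, Pago and Seppelt [LPS] used this to rule out finite-rank comonads for invertible-map equivalence. Abramsky, Dawar and Wang [ADW] showed that no comonad on finite structures has the same co-Kleisli preorder as the 2-pebble comonad.

### New results

**Theorem A.** *Let $\Delta$ and $\Gamma$ be classes of finite objects of $\mathbf S$.*

1. *$\Delta$ is classified by a comonad if and only if it is additive. In that case some comonad of finite rank classifies both $\Delta$ and $\equiv_\Delta$, and has a comonad morphism to every comonad classifying $\Delta$.*
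2. *A relation is classified by a comonad of finite rank if and only if it is homomorphism indistinguishability over some class of finite structures.*
3. *Some comonad classifies both $\Delta$ and $\equiv_\Gamma$ if and only if $\Delta$ is additive and $\equiv_\Gamma$ refines $\equiv_\Delta$.*

Newly covered classes include the graphs of average degree at most $k$ and the graphs of independence ratio at most $k$, each with the empty graph added.

In a general category, exactly one more closure condition appears. Call $X$ an *$(E,W)$-quotient* if there is a morphism $W\to X$ and the injection $E\to E+W$ factors through an epimorphism $E\to X$. For a set $\mathcal A$ of objects, let $\mathcal A^+$ be the class of all $(E,W)$-quotients where $E$ and $W$ are coproducts of members of $\mathcal A$.

**Theorem B.** *Let $\mathcal A$ be a set of objects in a locally small category with small coproducts. Its discrete density comonad $D$ satisfies $\operatorname{Car}(D)=\mathcal A^+$. Every comonad $C$ with $\mathcal A\subseteq\operatorname{Car}(C)$ satisfies $\mathcal A^+\subseteq\operatorname{Car}(C)$.*

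*Hence, for any collection of objects $\mathcal S\supseteq\mathcal A$, there is a comonad $C$ with $\operatorname{Car}(C)\cap\mathcal S=\mathcal A$ if and only if $\mathcal A^+\cap\mathcal S=\mathcal A$.*

A class of graphs is *hereditary* if it is closed under induced subgraphs. For such a class $\Delta$, let $\Delta^\infty$ consist of the graphs, of any cardinality, whose finite induced subgraphs all lie in $\Delta$.

**Theorem C.** *Let $\Delta$ be an additive hereditary class of finite graphs that excludes some graph as a topological minor. Then some comonad $C$ on $\mathbf{Graph}$ has $\operatorname{Car}(C)=\Delta^\infty$.*

This covers planar graphs, graphs of bounded degree, and every proper additive minor-closed class. The exclusion hypothesis cannot be dropped (Remark 4.2).

A *finite comonad* is a comonad on the category of finite graphs. The Ehrenfeucht–Fraïssé comonads [AS] are examples.

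**Theorem D.**

1. *Every additive hereditary class of finite graphs of bounded tree-depth is classified by a finite comonad.*
2. *A class classified by a finite comonad either has bounded tree-depth or contains every finite graph as a minor of some member.*

*In particular, an additive minor-closed class is classified by a finite comonad if and only if it has bounded tree-depth or is the class of all finite graphs.*

We deduce that no finite comonad classifies quantum isomorphism, cospectrality, fractional isomorphism, or equivalence in $k$-variable counting logic for $k\ge2$ (Corollary 5.3).

### Two standard facts

**(F1)** The forgetful functor from coalgebras creates colimits. In particular, $\operatorname{Car}(C)$ is closed under coproducts.

**(F2)** For a coalgebra $(X,\xi)$, the map $h\mapsto Ch\circ\xi$ is a bijection from $\operatorname{Hom}(X,A)$ to the coalgebra morphisms $X\to FA$. Its inverse is $g\mapsto\varepsilon_Ag$. So if $C$ classifies $\Delta$, then $FA\cong FB$ implies $A\equiv_\Delta B$.

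## 2. Arbitrary categories

The discrete density comonad of $\mathcal A$ [AJP, §3] is
$$DX=\coprod_{A\in\mathcal A}\ \coprod_{f\colon A\to X}A .$$
If $\iota_f$ denotes the injection indexed by $f$, its structure is given by
$$Dh\circ\iota_f=\iota_{hf},\qquad \varepsilon\iota_f=f,\qquad \delta\iota_f=\iota_{\iota_f}.$$
Each $A\in\mathcal A$ carries the coalgebra $\iota_{\mathrm{id}}$.

**Proof of Theorem B.** First let $C$ be any comonad with $E,W\in\operatorname{Car}(C)$, and let $X$ be an $(E,W)$-quotient. Thus we have $w\colon W\to X$, an epimorphism $e\colon E\to X$, and $s\colon X\to E+W$ with $se=\mathrm{in}_E$.

Choose coalgebras on $E$ and $W$. Call the first $\alpha$ and their coproduct $\gamma$, and put $\xi=C[e,w]\circ\gamma\circ s$. Then $\xi e=Ce\circ\alpha$. It follows that $\varepsilon\xi e=e$ and
$$\delta\xi e=CCe\circ\delta\alpha=CCe\circ C\alpha\circ\alpha=C(\xi e)\circ\alpha=C\xi\circ\xi e .$$
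Since $e$ is epic, $\xi$ is a coalgebra. With (F1), this proves that $\mathcal A\subseteq\operatorname{Car}(C)$ implies $\mathcal A^+\subseteq\operatorname{Car}(C)$. In particular, $\mathcal A^+\subseteq\operatorname{Car}(D)$.

Conversely, let $\xi\colon X\to DX$ be a coalgebra. Call an index $f\colon A\to X$ *good* if $\xi f=\iota_f$. Write $DX=E+W$, where $E$ collects the good summands and $W$ the others, and write $\varepsilon_X=[e,w]$. By the definition of good, $\xi e=\mathrm{in}_E$. It remains to show that $e$ is epic.

Let $j_1,j_2\colon E+W\to E+W+W$ fix $E$ and send $W$ to its first and second copy, respectively. Define $r\colon DDX\to E+W+W$ on the summand indexed by $g\colon A\to DX$ by
$$r\iota_g=\begin{cases}j_1\iota_{\varepsilon g}&\text{if }g=\iota_{\varepsilon g},\\ j_2\iota_{\varepsilon g}&\text{otherwise.}\end{cases}$$
Then $r\delta=j_1$.

Next, $r\circ D\xi\circ\iota_f=r\iota_{\xi f}$ and $\varepsilon\xi f=f$. So this morphism is $j_2\iota_f$ if $f$ is not good, and is $j_1\iota_f=j_2\iota_f$ if $f$ is good. Thus $r\circ D\xi=j_2$. The coalgebra law $\delta\xi=D\xi\circ\xi$ now gives $j_1\xi=j_2\xi$.

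Suppose $ue=ve$, and put $m=[ue,uw,vw]$. Then $mj_1=u\varepsilon$ and $mj_2=v\varepsilon$, so
$$u=u\varepsilon\xi=mj_1\xi=mj_2\xi=v\varepsilon\xi=v .$$
Hence $e$ is epic and $X\in\mathcal A^+$. The last assertion of the theorem follows from the first two. ∎

Suppose coproduct injections are regular monomorphisms. Then the epimorphism $E\to X$ is invertible, so $\mathcal A^+$ is just the closure of $\mathcal A$ under coproducts. This applies to $\mathbf S$, topological spaces, Grothendieck toposes, groups and modules.

The extra condition does matter for monads on structures. Let $\operatorname{supp}W$ be the image of $W$ in the terminal structure. It is empty if $W$ is empty. Otherwise it has one element, and a relation is nonempty in it exactly when it is nonempty in $W$.

**Corollary 2.1.** *A class $\Delta$ of finite $\sigma$-structures is the class of finite carriers of the algebras of some monad on $\mathcal R(\sigma)$ if and only if it is closed under finite products, including the empty product, and satisfies:*

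$(*)$ *if $E,W\in\Delta$ and $E\times\operatorname{supp}W$ has a homomorphism to $W$, then $E\times\operatorname{supp}W\in\Delta$.*

*Proof.* Apply Theorem B to $\mathcal R(\sigma)^{\mathrm{op}}$. An $(E,W)$-quotient is now a structure $X$ with homomorphisms $w\colon X\to W$, $s\colon E\times W\to X$ and $m\colon X\to E$, where $m$ is injective and $ms$ is the projection. Then $s\langle m,w\rangle=\mathrm{id}$, so $s$ is surjective on elements and on related tuples. Hence $X$ is isomorphic to the image of the projection, which is $E\times\operatorname{supp}W$. Conversely, this image is an $(E,W)$-quotient whenever it maps to $W$. This proves necessity.

For sufficiency, let $E,W$ be arbitrary products of members of $\Delta$, and suppose that $X=E\times\operatorname{supp}W$ is finite and maps to $W$. If $X$ is empty, then some factor is empty, so $X\in\Delta$.

Otherwise $E$ is finite and nonempty, so all but finitely many of its factors have one element. There are finitely many one-element structures, each isomorphic to all its positive powers. Hence $E\in\Delta$. As $\sigma$ is finite, some finite subproduct $W'$ of $W$ has the same support as $W$. Since $X\to W\to W'$, condition $(*)$ gives $X\in\Delta$. ∎

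Condition $(*)$ is not automatic. It fails for the powers of the two-element structure with one empty binary relation. The corollary replaces the sufficient condition in [AJP, Remark 4.8] by an exact one. For empty $\sigma$ it parallels Grätzer's description of the spectra of varieties [Gr].

## 3. Blueprints and Theorem A

The remaining constructions use density comonads of forest-shaped diagrams. Related ideas are the description of polynomial comonads as categories [AU], of density comonads as generalised spaces [FCS], and of coalgebras of game comonads as forest orders [AS].

A *forest* is a poset in which every down-set ${\downarrow}y$ is a finite chain. A *blueprint* is a structure $Q$ partitioned into nonempty *bags* $Q_j$, indexed by a forest $J$, such that the bags met by any related tuple are indexed by a chain. Let $P_j$ be the substructure induced on $\bigcup_{i\le j}Q_i$.

A presheaf on $J$ is the same thing as a forest $Y$ with a map $\pi\colon Y\to J$ that restricts to order isomorphisms ${\downarrow}y\to{\downarrow}\pi(y)$. Its *unfolding* $LY$ has as elements the pairs $(y,q)$ with $q\in Q_{\pi(y)}$. A tuple of pairs lies in a relation if its first coordinates form a chain and its second coordinates lie in that relation in $Q$. On morphisms, put $(Lu)(y,q)=(u(y),q)$.

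For a structure $X$, let $NX$ be the presheaf $j\mapsto\operatorname{Hom}(P_j,X)$.

**Lemma 3.1.** *$L$ is left adjoint to $N$. For the comonad $C_Q=LN$:*

1. *the coalgebras are, up to isomorphism, the unfoldings $LY$ with their canonical structure;*
2. *$FA\cong FB$ if and only if $NA\cong NB$;*
3. *if $Q$ is finite, then $C_Q$ sends finite structures to finite structures.*

*Proof.* For each $y$, the elements $(z,q)$ with $z\le y$ induce a copy of $P_{\pi(y)}$. Every element and every related tuple of $LY$ lies in such a copy. So a homomorphism $LY\to X$ is a family of homomorphisms $P_{\pi(y)}\to X$ compatible with restriction, that is, a morphism $Y\to NX$.

For $u,v\colon Y\to Y'$, the equaliser of $Lu$ and $Lv$ is the substructure induced on $\{(y,q):u(y)=v(y)\}$. This is the unfolding of the equaliser of $u$ and $v$, so $L$ preserves equalisers. If $Lu$ is bijective then so is $u$, because bags are nonempty. So $L$ reflects isomorphisms.

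By Beck's theorem [ML, VI.7], a left adjoint is comonadic if its domain has equalisers, it preserves them, and it reflects isomorphisms. Thus the comparison functor from presheaves to coalgebras is an equivalence. It sends $Y$ to a coalgebra on $LY$, and $NA$ to $FA$. This proves (1) and (2). Part (3) is immediate. ∎

**Proof of Theorem A.** (1) Necessity is (F1). Let $\Delta$ be additive, and let $(A_j)_{j\in J}$ represent its nonempty members. Order $J$ discretely and take $Q=\coprod_jA_j$, with bags $A_j$.

The unfoldings are the coproducts of copies of the $A_j$, so the finite unfoldings are exactly the members of $\Delta$. Since $NA=(\operatorname{Hom}(A_j,A))_j$, Lemma 3.1 shows that $C_Q$ classifies both $\Delta$ and $\equiv_\Delta$.

Finite rank [AJP, §6.1] requires two things. First, $C_Q$ must preserve filtered colimits. This holds because each $A_j$ is finite and $L$ is a left adjoint. Second, every homomorphism from a finite structure to a coalgebra must factor, essentially uniquely, through a coalgebra morphism with finite domain. Every finite subset of $LY$ lies in a summand $LY_0$ with $Y_0\subseteq Y$ finite. The inclusion of this summand is an injective coalgebra morphism, which gives both existence and essential uniqueness.

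Finally, $C_Q$ is the discrete density comonad of the $A_j$. Such a comonad has a comonad morphism to every comonad for which all the $A_j$ carry coalgebras [AJP, Lemma 5.4]. That lemma makes no connectedness assumption.

(2) Necessity is Reggio's theorem. For sufficiency, apply (1) to the additive closure of $\Gamma$. This closure has the same relation as $\Gamma$, since $\operatorname{Hom}(G+H,A)\cong\operatorname{Hom}(G,A)\times\operatorname{Hom}(H,A)$.

(3) Necessity is (F1) and (F2). For sufficiency, enlarge the blueprint in (1). For each nonempty $G\in\Gamma$, up to isomorphism, add a separate two-element chain. Its lower bag is the disjoint union of $\omega$ copies of $G$, and its upper bag is one further disjoint copy.

An unfolding that uses a new bag is infinite, so the classified class is still $\Delta$. On the chain for $G$, the presheaf $NA$ is the projection
$$H^\omega\times H\to H^\omega,\qquad H=\operatorname{Hom}(G,A).$$
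Its isomorphism type is determined by $|H|$. It also determines $|H|$, which is $0$ if the sets are empty and is the size of any fibre otherwise. So the classified relation is the intersection of $\equiv_\Delta$ and $\equiv_\Gamma$, which is $\equiv_\Gamma$. ∎

Part (2) gives relations that no component-based class gives. For a component-based class, adding the same summand to two equivalent graphs preserves their equivalence. But $|\operatorname{Hom}(K_1+K_2,G)|=2|V(G)||E(G)|$. This count agrees on $K_2+4K_1$ and the three-vertex path, and disagrees once an isolated vertex is added to each.

We also obtain the exact form of the result on graph parameters in [AJP, §5], which assumes equality in the condition below.

**Corollary 3.2.** *An isomorphism-invariant function $\mu$ from nonempty finite graphs to $[-\infty,\infty]$ is the coalgebra number $\inf\{k:G\in\operatorname{Car}(C_k)\}$ of a graded comonad $(C_k)$ if and only if*
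$$\mu(G+H)\le\max\{\mu(G),\mu(H)\}\quad\text{for all }G,H.$$

*Proof.* For a graded comonad, the classes $\operatorname{Car}(C_k)$ increase with $k$ and are closed under sums. This gives the inequality. Conversely, the inequality makes each class $\{\varnothing\}\cup\{G:\mu(G)\le k\}$ additive. Take their comonads from Theorem A(1), using one fixed choice of representatives. The inclusions of coproduct summands $C_k\Rightarrow C_l$, for $k\le l$, are comonad morphisms and compose as required. ∎

## 4. Hereditary classes: Theorems C and D(1)

A *forest order* on a graph is a forest on its vertices in which the ends of every edge are comparable. Its *height* is $\sup_x|{\downarrow}x|\le\omega$. The tree-depth of a finite graph is the least height of a forest order on it.

A *piece at $x$* is a finite down-closed set that contains $x$ and consists of vertices comparable with $x$. We regard it as an ordered induced subgraph with distinguished vertex $x$.

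Fix $h$ and $M$, either both positive integers or both $\omega$. A piece is *small* if it has fewer than $M$ vertices. The next lemma compresses an arbitrarily large graph to a blueprint of bounded size without creating new small pieces.

**Lemma 4.1.** *There is a cardinal $b=b(h,M)$, finite when $h$ and $M$ are finite, with the following property. Let $X$ have a forest order of height at most $h$. Then $X$ is an unfolding of a blueprint $Q$ with at most $b$ vertices. Moreover, every unfolding of $Q$ has a forest order of height at most $h$ whose small pieces are all isomorphic to induced subgraphs of $X$.*

*Proof.* Here "bounded" means bounded by a cardinal that depends only on $h$ and $M$, and is finite when they are finite.

*Labels and bags.* For $x\in X$, let $\tau(x)$ be the set of isomorphism types of small pieces at $x$. Let $\rho(x)$ be the set of values that $\tau$ takes on at least $M$ children of $x$. Label $x$ by $(\tau(x),\rho(x))$. The number of possible labels is bounded.

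Call $x$ *free* if it is a root, or if it has a parent $p$ and $\tau(x)\in\rho(p)$. Let $Y$ be the forest of free vertices, with the induced order. For $y\in Y$, let $B_y$ consist of the vertices $x$ such that $y$ is the greatest free vertex in ${\downarrow}x$.

For each value of $\tau$, a vertex has fewer than $M$ non-free children with that value. The height is at most $h$, so all the sets $B_y$ have size at most some bounded $\kappa$.

*The blueprint.* Choose injections $\nu_y\colon B_y\to\kappa$. Give $x\in B_y$ the *name* $(d,\nu_y(x))$, where the *level* $d$ is the depth of $y$ in $Y$. The set
$$X_y=\bigcup_{z\in Y,\ z\le y}B_z$$
is down-closed in $X$, and its vertices have distinct names. Let $\pi(y)$ be the labelled ordered graph obtained from $X_y$ by replacing each vertex by its name.

Let $J=\{\pi(y):y\in Y\}$, a set of bounded size. Put $i\le j$ if $i$ is the restriction of $j$ to an initial segment of its levels. Then $J$ is a forest and $\pi\colon Y\to J$ is a presheaf.

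Let $Q_j$ be a copy of the last level of $j$. Give $P_j=\bigcup_{i\le j}Q_i$ the edges, order and labels of $j$. These assignments agree under restriction. With no further edges, they define a blueprint $Q$ of bounded size. Both ends of each edge of $X$ lie in some $X_y$, so $LY\cong X$.

*Other unfoldings.* Let $Z$ be any unfolding of $Q$. Its copies of the $P_j$ give it labels and a forest order of height at most $h$. Write $\tau(z)$ and $\rho(z)$ for the inherited labels. We claim that the type of every small piece $S$ at $z\in Z$ belongs to $\tau(z)$. This will prove the lemma. We use induction on the number of vertices of $S$ strictly above $z$.

The vertex $z$ lies in a copy of some bag $Q_j$. Choose $y\in Y$ with $\pi(y)=j$, and let $x\in B_y$ correspond to $z$. Then $x$ and $z$ have the same label, and ${\downarrow}x\cong{\downarrow}z$ as ordered graphs.

Let $z_1,\dots,z_r$ be the children of $z$ in $S$, so $r<M$. They are of two kinds.

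- Those in the same copy of $Q_j$ as $z$ correspond to distinct non-free children of $x$ with the same labels.
- Any other $z_i$ corresponds to a free vertex in some $X_{y'}$, whose parent has the label of $z$. So $\tau(z_i)\in\rho(z)=\rho(x)$, and $x$ has at least $M$ free children with this value of $\tau$.

We can therefore choose distinct children $x_1,\dots,x_r$ of $x$ with $\tau(x_i)=\tau(z_i)$.

Let $S_i$ consist of the vertices of $S$ comparable with $z_i$. By induction, $S_i$ is isomorphic to a piece at $x_i$, with $z_i\mapsto x_i$. On ${\downarrow}z$, all these isomorphisms equal the unique order isomorphism onto ${\downarrow}x$. Neither graph has edges between the subtrees of distinct children. So the isomorphisms combine into an isomorphism from $S$ to a piece at $x$. Hence the type of $S$ lies in $\tau(x)=\tau(z)$. ∎

Let $\Delta$ be additive and hereditary. Call a blueprint *safe* if all its unfoldings lie in $\Delta^\infty$. For a cardinal $b$, let $Q^b$ be the disjoint union of one representative of each isomorphism type of safe blueprint with at most $b$ vertices.

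The unfoldings of $Q^b$ are the disjoint unions of unfoldings of its constituents. Since $\Delta$ is additive, $Q^b$ is safe. So $\operatorname{Car}(C_{Q^b})$ is contained in $\Delta^\infty$, and it contains every unfolding of every safe blueprint with at most $b$ vertices.

**Proof of Theorem C.** Put $h=M=\omega$ and $b=b(h,M)$. Let $X\in\Delta^\infty$. Then $X$ contains no subdivision of $K_{\aleph_0}$, since otherwise members of $\Delta$ would contain subdivisions of all finite graphs.

Halin [Ha] proved that every connected graph with no subdivision of $K_{\aleph_0}$ has a normal spanning tree. This is a rooted spanning tree in whose order the ends of every edge are comparable. Applying this to each component gives a forest order on $X$.

Take $Q$ from Lemma 4.1. In any unfolding of $Q$, the down-closure of a finite set induces a finite disjoint union of pieces at roots. Each piece lies in $\Delta$, so the finite set induces a member of $\Delta$. Thus $Q$ is safe, and $X\in\operatorname{Car}(C_{Q^b})$. ∎

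**Proof of Theorem D(1).** Let $\Delta$ have tree-depth at most $h$. Graphs of tree-depth at most $h$ contain no path on $2^h$ vertices. By Ding's theorem [Di], finite graphs that exclude a fixed path as a subgraph are well-quasi-ordered by the induced subgraph relation.

So there is an $m$ such that every finite graph of tree-depth at most $h$ outside $\Delta$ has an induced subgraph outside $\Delta$ with at most $m$ vertices. Put $M=hm+1$ and $b=b(h,M)$.

For $X\in\Delta$, take $Q$ from Lemma 4.1, and let $Z$ be an unfolding of $Q$. The down-closure of at most $m$ vertices of $Z$ induces a disjoint union of small pieces. So these vertices induce a member of $\Delta$. Every finite induced subgraph of $Z$ has tree-depth at most $h$, and therefore lies in $\Delta$ by the choice of $m$.

Thus $Q$ is safe, and $C_{Q^b}$ classifies $\Delta$. As $b$ is finite, so is $Q^b$. By Lemma 3.1(3), the comonad restricts to finite graphs. ∎

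**Remark 4.2.** The conclusion of Theorem C fails for the additive hereditary class $\Delta$ of graphs with no 4-cycle. Suppose $\operatorname{Car}(C)=\Delta^\infty$, and put $G=CK_4\in\Delta^\infty$.

Take a set $U$ with $|U|>|G|$ and colour it $1$. Join each ordered pair of distinct vertices of $U$ by a new path whose three interior vertices are coloured $2,3,4$. The resulting graph has no 4-cycle. By (F2), its colouring factors through $G\to K_4$. Two vertices of $U$ have the same image in $G$, and a path joining them maps onto a 4-cycle. This is a contradiction.

## 5. The obstruction for finite comonads

A *word* over a set $S$ is a nonempty finite sequence of elements of $S$ in which consecutive letters differ. A graph properly coloured by $S$ is *$S$-universal* if every word is the colour sequence of a walk.

**Lemma 5.1.** *If $|S|\ge2\cdot3^k$, then every finite $S$-universal graph has path-width at least $k$.*

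*Proof.* The case $k=0$ is trivial. Assume the statement for $k$, and let $|S|\ge2\cdot3^{k+1}$. Suppose a finite $S$-universal graph $G$ has a path decomposition with bags of size at most $k+1$.

Split $S$ into $S_1,S_2,S_3$, each of size at least $2\cdot3^k$. Let $G_i$ be the subgraph induced by the colours in $S_i$. Call a component of $G_i$ *large* if it is $S_i$-universal. Every other component of $G_i$ misses some word over $S_i$. Choose a word $w_i$ over $S_i$ that contains one such missed word for each of these components, as a consecutive block. Then every walk spelling $w_i$ lies in a large component of $G_i$.

A large component $K$ has path-width at least $k$. So some bag contains $k+1$ of its vertices, and therefore lies entirely in $K$. Let $p(K)$ be the position of one such bag. Large components are pairwise disjoint, so $p$ orders them linearly.

If two large components $K,K'$ are joined by an edge, then the connected set $K\cup K'$ meets every bag between $p(K)$ and $p(K')$. Hence $K$ and $K'$ are consecutive in this order.

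A walk spelling $(w_1w_2w_3)^n$ passes through large components $K^1,\dots,K^{3n}$, each joined to the next by an edge. Also $K^{s+2}\ne K^s$, because their colours differ. So the sequence is strictly monotone in the order. This is impossible when $3n>|V(G)|$. ∎

**Proof of Theorem D(2).** Let a finite comonad $C$ classify $\Delta$, and let $\mathcal M$ be the class of minors of members of $\Delta$. Suppose $\mathcal M$ omits some graph. By Mader's theorem [Ma], there is a $d$ such that every nonempty member of $\mathcal M$ has a vertex of degree less than $d$. In particular, all members are $d$-colourable.

*Step 1. For each $n$ there is a properly $n$-coloured $H_n\in\mathcal M$ that receives a colour-preserving homomorphism from every properly $n$-coloured member of $\mathcal M$.*

Let $K$ be the complete graph on $\{0,\dots,n\}\times\{1,\dots,d\}$. The graph $CK$ lies in $\Delta$. Colour its vertices by the first coordinate of $\varepsilon_K$. Delete the vertices of colour $0$ and contract each monochromatic component. The result is a properly $n$-coloured graph $H_n\in\mathcal M$.

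Let $X'$ be a minor of $X\in\Delta$, with connected branch sets $(B_v)_{v\in X'}$, and let $c$ be a proper $n$-colouring of $X'$. Choose a proper $d$-colouring $\chi$ of $X$. Map $x\in B_v$ to $(c(v),\chi(x))$, and every other $x$ to $(0,\chi(x))$.

This is a homomorphism $X\to K$, and by (F2) it lifts through $\varepsilon_K$ to $CK$. The lift sends each $B_v$ into one monochromatic component of colour $c(v)$. Adjacent branch sets go to distinct adjacent components. This gives the required homomorphism $X'\to H_n$.

*Step 2. $\mathcal M$ omits a tree.*

Put $n=d+1$ and $U_0=V(H_n)$. Let $U_{r+1}$ consist of the vertices of $U_r$ that have a neighbour in $U_r$ of every colour other than their own. Let $T_r$ be a complete rooted coloured tree of depth $r$ in which each non-leaf has one child of every other colour. By induction on $r$, any colour-preserving homomorphism $T_r\to H_n$ sends the root into $U_r$.

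If $\mathcal M$ contained every tree, Step 1 would make every $U_r$ nonempty. Since $H_n$ is finite, the sets $U_r$ would stabilise at a nonempty set inducing minimum degree at least $d$. This contradicts the choice of $d$.

*Step 3. $\mathcal M$ omits a path.*

Graphs that exclude a fixed forest as a minor have bounded path-width [RS]. By Step 2, $\mathcal M$ has bounded path-width. If $\mathcal M$ contained every path, Step 1 would make each $H_n$ universal for its $n$ colours. By Lemma 5.1, their path-widths would be unbounded.

So paths in members of $\Delta$ have bounded length. Depth-first search then gives forest orders of bounded height, and $\Delta$ has bounded tree-depth. ∎

The last sentence of Theorem D follows from its two parts, since the identity comonad classifies all finite graphs.

To pass from classes to relations we need the Lovász-type theorem of [DJR]. We include the counting argument because loopless graphs do not have all pushouts.

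**Lemma 5.2.** *A finite comonad that classifies $\Delta$ also classifies $\equiv_\Delta$.*

*Proof.* One direction is (F2). For the other, note that a finite diagram of finite graphs has a colimit whenever it has a cocone: gluing creates no loop, since the result maps to a loopless graph. By (F1), the same holds for coalgebras.

A *proper quotient* of a coalgebra is a non-invertible coalgebra morphism out of it that is surjective on vertices. Each coalgebra has finitely many, up to isomorphism. Call a coalgebra morphism *reduced* if it factors through no proper quotient.

Consider the morphisms $X\to FA$ that factor through each of several given quotients. They correspond to morphisms out of the wide pushout of those quotients, and there are none if that pushout does not exist. By (F2) and inclusion–exclusion, the number of reduced morphisms $X\to FA$ depends only on the $\equiv_\Delta$-class of $A$. Identities are reduced. So if $A\equiv_\Delta B$, there are reduced morphisms $f\colon FA\to FB$ and $g\colon FB\to FA$.

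Reduced morphisms compose. Indeed, if $gf$ factors through a quotient $q$, then $g$ factors through the pushout of $q$ along $f$. That pushout is surjective and hence invertible. So $f$ factors through $q$, and $q$ is invertible.

By finiteness, some positive power $e$ of $gf$ is idempotent. It is reduced and factors through the coequaliser of $e$ and the identity, so $e=\mathrm{id}$. Thus $gf$ is invertible. The same holds for $fg$, so $FA\cong FB$. ∎

**Corollary 5.3.** *Let $\Gamma$ be a class of finite graphs of unbounded tree-depth that consists of planar graphs or has bounded tree-width. Then no finite comonad classifies $\equiv_\Gamma$.*

*Proof.* A class $\mathcal K$ is *homomorphism distinguishing closed* if, for every $G\notin\mathcal K$, some pair $A\equiv_{\mathcal K}B$ receives different numbers of homomorphisms from $G$. This holds for planar graphs [Ro], for tree-width at most $k$ [Ne], and for tree-depth at most $q$ [FSS].

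Suppose a finite comonad classifies $\equiv_\Gamma$, and let $\Delta$ be its class. By Lemma 5.2, $\equiv_\Delta$ equals $\equiv_\Gamma$. By the first two closure results, $\Delta$ consists of planar graphs or has bounded tree-width. By Theorem D(2), $\Delta$ has bounded tree-depth. By the third closure result, so does $\Gamma$, a contradiction. ∎

Taking $\Gamma$ to be the planar graphs, the cycles, the trees, or the graphs of tree-width less than $k$ gives the four relations named in the introduction (see [AJP, Figure 1]). Each is classified by a comonad of finite rank, but every comonad classifying it must send some finite graph to an infinite one.
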